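\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\breve{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Classification and Openness for Gnarled K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first classify the gnarled K\"ahler metrics of constant scalar curvature on the product of a punctured disk with a compact K\"ahler manifold $X$. They exist over every extremal class of $X$, and over some classes with no extremal metric. We then define gnarled metrics on the complement of any smooth divisor in a compact K\"ahler manifold, with no condition on the normal bundle or on the size of the gnarl. Finally we show that the classes containing an extremal gnarled metric form an open set, which includes all classes containing an extremal metric of Poincar\'e type.
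\end{abstract}
\maketitle

\section{Introduction}

Calabi's extremal metrics \cite{Cal}, whose scalar curvature has holomorphic gradient, are the usual candidates for the best representative of a K\"ahler class. They include the constant scalar curvature (cscK) metrics. One reason to work with the larger family is the theorem of LeBrun--Simanca \cite{LS} that on a compact manifold the classes containing an extremal metric form an open set. We seek its counterpart for complete metrics on the complement of a smooth divisor $X$ in a compact K\"ahler manifold $M$.

The standard complete metrics on $M\setminus X$ are those of Poincar\'e type (PT). Auvray \cite{Auv} showed that an extremal PT metric is asymptotic to the product of a hyperbolic cusp and an extremal metric on $X$. The extremal vector field of $(M,X)$ must therefore restrict to that of $X$, and nothing forces this to persist when the class moves. The condition appears as an obstruction in Sektnan's blow-up theorem \cite{Sek}, and Apostolov--Auvray--Sektnan \cite{AAS} found complete toric extremal metrics, not of Poincar\'e type, in cases where it fails.

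Addison \cite{Add} proposed to remove the obstruction by moving the cross-section of the cusp along the flow of a holomorphic vector field, and called the resulting metrics \emph{gnarled}. He proved that if $(X,\sigma)$ is cscK, then every class close to $[\sigma]$ is induced by a gnarled cscK metric on the product model $\N=\D^*\times X$. Openness on $M\setminus X$ was left as a problem; see also \cite{AddT}. We determine exactly when such a metric exists on $\N$, and we prove openness on $M\setminus X$.

Write the coordinate of $\D^*$ as $e^{i\zeta}$, with $\zeta=\theta+iy$ in the upper half-plane $\mathbb H$, and put $\tau=\log y$. Call a K\"ahler metric $\sigma_0+dd^c\Phi$ on $\N$ \emph{tame of class} $[\sigma_0]\in H^{1,1}(X,\R)$ if $\Phi$ is independent of $\theta$, $\partial_\tau\Phi$ is bounded, and for some $g_t\in\Aut_0(X)$ the pullbacks under
\begin{equation}\label{tame}
(\zeta,x)\mapsto(e^t\zeta,g_t(x)),\qquad t\in\R,
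\end{equation}
are relatively compact among K\"ahler metrics on $\mathbb H\times X$ in $C^\infty_{\rm loc}$. All gnarled metrics are tame.

Let $\Aut_r$ denote the connected group generated by the holomorphic vector fields with zeros. Fix a K\"ahler class $\kappa$ on $X$ and a maximal torus $\mathbb T\subset\Aut_r(X)$, with moment polytope $\mathsf P$. (Tori are always compact.) For an invariant metric in $\kappa$ with scalar curvature $S$, affine functions on $\mathsf P$ become functions on $X$, and
$$\int_X(Bv)v'=\int_X2\langle dv,dv'\rangle+Svv'$$
defines a symmetric operator $B$ on the space of affine functions. Neither $B$ nor the $L^2$ product on this space depends on the metric \cite{Lah}. Let $c_*$ be the least eigenvalue of $B$, and for $c<c_*$ put $v_c=2(B-c)^{-1}1$.

\begin{thm}\label{T1}
Let $X$ be a compact connected K\"ahler manifold.
\begin{enumerate}
\item Every tame cscK metric on $\N$ is gnarled. There is one of class $\kappa$ and scalar curvature $c$ if and only if $c<c_*$, $v_c>0$ on $\mathsf P$, and the Mabuchi energy of $\kappa$ with weights $(v_c,cv_c+2)$ is coercive relative to $\mathbb T^{\mathbb C}$. It is then unique up to $\Aut_r(X)$.
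\item These pairs $(\kappa,c)$ form an open set. If $\kappa$ contains an extremal metric, the set contains $(\kappa,c)$ for all sufficiently negative $c$.
\item The last conclusion also holds for a certain class, on a ruled threefold, which contains no extremal metric.
\end{enumerate}
\end{thm}

Gnarled metrics on $M\setminus X$ are introduced in Definition \ref{global}. They are complete, have finite volume, and are asymptotic to a gnarled product model. As is customary for extremal metrics, they are taken invariant under a maximal torus of $\Aut_r(M,X)$, the identity component of the stabilizer of $X$ in $\Aut_r(M)$.

\begin{thm}\label{T2}
Let $X$ be a smooth, possibly disconnected, divisor in a compact connected K\"ahler manifold $M$. The K\"ahler classes of $M$ which contain an extremal gnarled metric on $M\setminus X$ form an open set. Every extremal PT metric is gnarled, so this set is a neighborhood of each class containing one. If $\Aut_r(M,X)$ is trivial, all of these metrics are cscK.
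\end{thm}

The starting point is that a gnarled metric on $\N$ is a semisimple principal fibration over the cusp, in the sense of \cite{ACGT2,AJL}. Its scalar curvature is thus governed by Lahdili's weighted scalar curvature \cite{Lah} on $X$. Once the weight is identified, the coercivity criterion follows from \cite{AJL,DJL,HL}. The first sentence of Theorem \ref{T1} extends Auvray's splitting theorem \cite[Theorem 1.1]{Auv} for compact fibers, and uses his integration by parts. The argument for extremal classes is akin to those of \cite{ACGT2,Ino}. For PT metrics, the linear theory behind Theorem \ref{T2} is due to Auvray and Sektnan \cite{Auv,Sek}. The main new ingredient is Proposition \ref{roots}, which controls the indicial roots for a gnarl of any size.

Section \ref{S2} constructs the metrics, and Sections \ref{S3} and \ref{S4} prove the two theorems.

\section{Construction of the Metrics}\label{S2}

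We take $d^cf=-df\circ J$, so $dd^c=2i\partial\bar\partial$ has the opposite sign to \cite{Add}. Also $\Delta=d^*d$, $n=\dim_{\mathbb C}X$, and $S_\sigma$ is the Riemannian scalar curvature of $\sigma$. A \emph{Killing potential} is a real function $f$ with holomorphic gradient. It is a Hamiltonian of $U=J\nabla f$, that is, $\iota_U\sigma=-df$. If $U\varphi=0$, then $f+d^c\varphi(U)$ is a Hamiltonian of $U$ for $\sigma+dd^c\varphi$, which we call the \emph{transport} of $f$.

Set $\cD u=\bar\partial\nabla^{1,0}u$ and $L=4\cD^*\cD$, whose leading term is $\Delta^2$. We use two standard local facts about an extremal metric $\omega$ with scalar curvature $s$ and extremal field $W=J\nabla s$. On $W$-invariant functions $L$ is a real operator, and $-L$ is the linearization at $0$ of
\begin{equation}\label{lin}
u\mapsto\Scal(\omega+dd^cu)-(s+d^cu(W)).
\end{equation}

\begin{definition}
A \emph{pair} $(\sigma,\ell)$ consists of a K\"ahler form on $X$ and a positive Killing potential. Put $V=-\nabla\ell$ and $K=J\nabla\ell$, let $F_t$ be the flow of $V$, and set $\psi_t=-\int_0^tF_r^*\ell\,dr$. The associated \emph{gnarled metric} on $\N$ is $\omega_{\sigma,\ell}=\sigma+dd^c\psi_\tau$.
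\end{definition}

Up to sign conventions this is Addison's metric, with the cusp potential absorbed into the gnarl through $\ell=1+f_V$.

\begin{lemma}\label{cartan}
Let $\nu$ be a holomorphic map from a complex manifold to $X$, let $t$ be a real function on its domain, and put $q=F_t\circ\nu$. If $\beta$ is a closed real $(1,1)$-form on $X$ with $\iota_V\beta=-d^cf$, then
$$\nu^*\beta-dd^c\int_0^tf\circ F_r\circ\nu\,dr=q^*\beta-d\big(f(q)\,d^ct\big).$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the pullback by $(t,\nu)$ of the form $\int_0^tF_r^*\iota_V\beta\,dr$ on $\R\times X$. Cartan's formula gives $q^*\beta=\nu^*\beta+d\gamma$. Since each $F_r\circ\nu$ is holomorphic, $-d^c\int_0^tf\circ F_r\circ\nu\,dr=\gamma-f(q)d^ct$.
\end{proof}

On $\N$ we use the \emph{ungnarled coordinates} $(\zeta,q)$, where $q=F_\tau(x)$, and the form $\vartheta=-d^c\tau=d\theta/y$.

\begin{prop}\label{model}
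For every pair, $\omega_{\sigma,\ell}$ is a complete tame K\"ahler metric. In ungnarled coordinates,
\begin{equation}\label{scal}
\omega_{\sigma,\ell}=\sigma+d(\ell\vartheta),\qquad \Scal(\omega_{\sigma,\ell})=S_\sigma+\frac{2\Delta\ell-2}{\ell}.
\end{equation}
\end{prop}

\begin{proof}
The first formula is Lemma \ref{cartan} with $\beta=\sigma$. In the new coordinates $J$ is unchanged on $TX$, and $J(y\partial_\theta)=\partial_\tau+V$. Thus $e_1=y\partial_\theta-K$ and $e_2=\partial_\tau$ satisfy $Je_1=e_2$, and $\iota_{e_1}\omega_{\sigma,\ell}=\ell\,d\tau$. Both are therefore orthogonal to $TX$, with squared length $\ell$. This proves positivity and completeness. The maps \eqref{tame} with $g_t=F_{-t}$ are isometries, so the metric is tame.

Put $f=\frac12\Delta\ell-1$. By Bochner's formula the Ricci form of $\sigma$ satisfies $\iota_V\rho_\sigma=-d^cf$. In the original coordinates, the logarithm of $\omega_{\sigma,\ell}^{n+1}/(\sigma^n\wedge d\theta\wedge dy)$ is $\log\ell(q)+2\int_0^\tau F_r^*f\,dr$ plus a constant. By Lemma \ref{cartan}, the Ricci form of $\omega_{\sigma,\ell}$ is then $\rho_\sigma+d(f\vartheta)-\frac12dd^c\log\ell$. Twice its trace is $S_\sigma+2f/\ell+\ell^{-1}d^*(\ell\,d\log\ell)$, which is the second formula.
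\end{proof}

Let $s$ be a Killing potential on $X$ with $Ks=0$, and put $W=J\nabla s$. By \eqref{scal}, $s(q)$ is a Hamiltonian of $W$ on $\N$. The metric $\omega_{\sigma,\ell}$ has scalar curvature $s$, and hence is extremal, exactly when
\begin{equation}\label{E}
P\ell=2,\qquad\text{where }P=2\Delta+S_\sigma-s.
\end{equation}
In that case $P$ is positive. Indeed, substituting $S_\sigma-s=(2-2\Delta\ell)/\ell$ and integrating by parts gives
\begin{equation}\label{pos}
\int_XfPf=2\int_X\ell^2|d(f/\ell)|^2+f^2/\ell.
\end{equation}

Let $L_\infty$ be the operator $L$ of $\omega_{\sigma,\ell}$ acting on functions of $(\tau,q)$. It commutes with $\partial_\tau$ and $K$, so we can define operators $L_\lambda$ on $X$ by $L_\infty(e^{\lambda\tau}f)=e^{\lambda\tau}L_\lambda f$.

\begin{prop}\label{roots}
Assume \eqref{E}. Let $u=e^{\lambda\tau}\sum_{j=0}^N\tau^jf_j(q)$ be a nonzero $W$-invariant solution of $L_\infty u=0$ with $0\le\re\lambda<1$. Then $u$ is independent of $\tau$, and its real and imaginary parts are $K$-invariant Killing potentials of $\sigma$. Moreover $\ell L_0=4\cD^*\ell\cD$ on $K$-invariant functions on $X$.
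\end{prop}

\begin{proof}
The $(1,0)$-field $Z=\frac12(e_2+ie_1)$ has $|Z|^2=\ell/2$. For any function $u$ put $w=2\bar Zu$, so that $\nabla^{1,0}u=(w/\ell)Z+\nabla_X^{1,0}u$. If $\bar Y$ is a $(0,1)$-field on $X$, then
$$[\bar Y,Z]^{1,0}=0,\qquad[\bar Z,Z]^{1,0}=\tfrac12(Z-\nabla^{1,0}\ell),\qquad[\bar Z,\nabla_X^{1,0}u]=\tfrac12\nabla_X^{1,0}w.$$
Hence
\begin{align*}
\cD u(\bar Y)&=\bar Y(w/\ell)Z+\cD_Xu(\bar Y),\\
\cD u(\bar Z)&=\frac{(2\bar Z+1)w}{2\ell}Z+\frac\ell2\nabla_X^{1,0}(w/\ell),
\end{align*}
and so
\begin{equation}\label{Dnorm}
4|\cD u|^2=\ell^{-2}|(2\bar Z+1)w|^2+4\ell|\bar\partial_X(w/\ell)|^2+4|\cD_Xu|^2.
\end{equation}

On functions of $(\tau,q)$ we have $2\bar Z=\partial_\tau+iK$. Suppose $iKf=kf$ with $k\in\R$, and put
$$\xi=(\lambda+k)(1-\lambda+k)=\lambda(1-\lambda)+k+k^2.$$
Then
\begin{equation}\label{pencil}
\int_X\ell\bar fL_\lambda f=\xi(\xi+2k+2)\int_X\frac{|f|^2}\ell+4\xi\int_X\ell^2|\bar\partial(f/\ell)|^2+4\int_X\ell|\cD f|^2.
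\end{equation}
For $\re\lambda=\frac12$, where $\bar\lambda=1-\lambda$, this follows from \eqref{Dnorm} and the definition of the adjoint, since the volume form is $\ell e^{-\tau}d\theta\,d\tau\,d\mathrm{vol}_\sigma$. Both sides are polynomials in $\lambda$, so it holds for all $\lambda$. The case $\lambda=k=0$ gives the formula for $L_0$.

The $W$-invariant kernel of $L_\lambda$ is spanned by eigenfunctions $f$ of $iK$. Since $L_\infty$ is real on $W$-invariant functions, we may replace $(f,\lambda,k)$ by $(\bar f,\bar\lambda,-k)$ and so assume $k\ge0$. Unless $\lambda=k=0$, we then have $\re\xi>0$, and the right side of \eqref{pencil} divided by $\xi$ has positive real part. Thus $\lambda=k=0$. Applying \eqref{pencil} to the real and imaginary parts of $f$ shows that they are Killing potentials.

It remains to exclude powers of $\tau$. After differentiating in $\tau$, it suffices to consider $u=\tau f_1+f_0$. Then $L_0f_1=0$ and $L_0f_0+\partial_\lambda L_\lambda|_{\lambda=0}f_1=0$. Pair the second equation with $\ell\bar f_1$. The first term contributes nothing, because only the $K$-invariant part of $f_0$ matters and $\cD f_1=0$. By \eqref{pencil}, the second contributes at least $2\int|f_1|^2/\ell$. So $f_1=0$.
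\end{proof}

Next we show that solutions of \eqref{E} deform without obstruction. Let $T$ be a torus acting on $(X,\sigma)$ by Hamiltonian isometries which preserve $\ell$, and suppose that $W$ comes from its Lie algebra $\mathfrak t$. Let $G$ be the identity component of the group of Hamiltonian isometries commuting with $T$ and $K$. Let $\cZ$ be the space of $G$-invariant Killing potentials. These are exactly the Hamiltonians of the central elements of the Lie algebra $\mathfrak g$, and they include $\ell$ and $s$.

\begin{lemma}\label{deform}
Assume \eqref{E}. Let $(\sigma_a,s_a)$ be a smooth finite-dimensional family equal to $(\sigma,s)$ at $a=0$, where $\sigma_a$ is a $G$-invariant K\"ahler form and $s_a$ is a $\sigma_a$-Hamiltonian of an element of $\mathfrak t$. For small $a$ there is a smooth family of $G$-invariant pairs $(\sigma_a+dd^c\varphi_a,\ell_a)$, with $\varphi_0=0$ and $\ell_0=\ell$, which solve \eqref{E} for the transport of $s_a$. Their fields $K_a$ are central in $\mathfrak g$.
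\end{lemma}

\begin{proof}
The unknowns are $m\in\cZ$ and a $G$-invariant $\varphi\in C^{4,\alpha}(X)$ orthogonal to $\cZ$. Take the $\sigma_a$-Hamiltonian of $J\nabla^\sigma m$ having the same $\sigma$-mean as $m$ on each component of $X$. Transport it by $\varphi$ and insert it for $\ell$ in \eqref{E}. The equation reads $\ell(\Scal(\omega_{\sigma,\ell})-s)=0$.

A variation $\dot\varphi$ keeps $V$ fixed and gives $\dot\ell=-V\dot\varphi$. It therefore changes the potential on $\N$ by $\dot\varphi+\dot\psi_\tau=\dot\varphi(q)$. By \eqref{lin} and Proposition \ref{roots}, the linearization at $(\varphi,m)=(0,\ell)$, $a=0$ is
$$(\dot\varphi,\dot m)\mapsto-4\cD^*\ell\cD\dot\varphi+P\dot m.$$
On $G$-invariant functions the first operator is real, elliptic and self-adjoint, with kernel $\cZ$. By \eqref{pos}, $P$ followed by projection to $\cZ$ is an automorphism of $\cZ$. So the linearization is invertible and the implicit function theorem applies. Smoothness in all variables follows from elliptic regularity.
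\end{proof}

We now transplant the gnarl to $M\setminus X$. Fix a torus $T\subset\Aut_r(M,X)$; all of the following choices are $T$-invariant. Identify a neighborhood of $X$ with a neighborhood of the zero section in its normal bundle $\nu:N_X\to X$, by a diffeomorphism which induces the identity on $X$ and on $N_X$. Choose a Hermitian metric on $N_X$, and set $y=-\log|\cdot|$ and $\tau=\log y$ near $X$, extended smoothly over $M\setminus X$. Let $\chi$ be a cutoff function equal to $1$ near $X$.

The \emph{cusp frame} consists of $\partial_\tau$, $y\partial_\theta$ and the horizontal lifts of vector fields on $X$. These fields are invariant under the circle action on $N_X$. Their brackets are those of the product case, up to a curvature term of size $e^{-\tau}$. The frame defines a PT Riemannian metric, which has bounded geometry once the circles are locally unwrapped. H\"older norms are taken on these local covers. We write $C^{k,\alpha}_\gamma=e^{\gamma\tau}C^{k,\alpha}$ and $C^\infty_\gamma=\bigcap_kC^{k,\alpha}_\gamma$.

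Let $(\sigma,\ell)$ be a pair. Since $V$ has a zero on each component of $X$, it lifts to a holomorphic, fiberwise linear field $\hat V$ on $N_X$, which we make $T$-invariant by averaging. It has the form
\begin{equation}\label{lift}
\hat V=V^{\rm hor}+a_1\partial_y+a_2\partial_\theta,\qquad a_1,a_2\in C^\infty(X).
\end{equation}
Let $\hat F_t$ be its flow. Choose a smooth function $b(y)$ which vanishes for $y\le y_1$, with $y_1$ large, equals $\log y$ near infinity, and satisfies $|b'|\sup|a_1|<\frac12$. Define
$$\F(v)=\hat F_{-b(y(v))}(v),\qquad t=b\circ y\circ\F^{-1},\qquad\Psi=\psi_t\circ\nu.$$
Here $\F$ is a diffeomorphism, because inverting it at $v'$ amounts to solving $t=b(y(\hat F_tv'))$, whose right side is a contraction in $t$. We extend $\F$ by the identity and $\Psi$ by zero to $M\setminus X$.

\begin{lemma}\label{asym}
Let $\omega_M$ be a $T$-invariant closed real $(1,1)$-form on $M$ with moment map $\mu_M$ and $\omega_M|_X=\sigma$. Near $X$, the components in the cusp frame of
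$$\F^*J,\qquad\F^*(\omega_M+dd^c\Psi),\qquad\F^*(\mu_M+d^c\Psi|_{\mathfrak t})$$
differ by elements of $C^\infty_{-1}$ from those of $J$, $\omega_{\sigma,\ell}$ and $\mu_M(q)$ on $\N$ in ungnarled coordinates. If the data depend smoothly on parameters, so do these differences, as elements of $C^\infty_{-1}$.
\end{lemma}

\begin{proof}
First replace $J,\omega_M,\mu_M$ by the complex structure $J_0$ of $N_X$, by $\nu^*\sigma$ and by $\mu_M\circ\nu$. Near $X$ we have
$$d\F=d\hat F_{-\tau}\circ A,\qquad A=I-d\tau\otimes\hat V,$$
so $\F^*J_0=A^{-1}J_0A$. By \eqref{lift}, its components are smooth functions of $(q,e^{-\tau})$, where $q$ denotes the base point. At $e^{-\tau}=0$ they are those of the product model. The same then holds for $\vartheta'=d\tau\circ\F^*J_0$, whose limit is $\vartheta$. By Lemma \ref{cartan} and its proof, the pulled-back form is $\sigma+d(\ell\vartheta')$ and the Hamiltonian of $U\in\mathfrak t$ is $\mu_M^U(q)+\ell\vartheta'(U)$. Since $U$ is a horizontal field plus a bounded multiple of $\partial_\theta$, the claim follows in this case.

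Now use the cylindrical metric, defined by the frame $\partial_y$, $\partial_\theta$ and horizontal lifts. Take holomorphic coordinates $(z,w)$ on $M$ with $X=\{z=0\}$, and the induced coordinates on $N_X$. The tubular identification is $(z,w)\mapsto(z+O(|z|^2),w+O(|z|))$. In the coordinates $(\log z,w)$ it is thus the identity up to $O(e^{-y})$, with all derivatives. So the three replacements are $O(e^{-y})$ with all cylindrical derivatives.

The field $\hat V$ is cylindrically bounded with all derivatives. By Gronwall's inequality, each derivative of $\hat F_t$, in space or in the parameters, is $O(e^{C|t|})$ for some $C$. Hence each derivative of $\F^{\pm1}$ and $\Psi$ grows at most like a power of $y$, while $y\circ\F=y+O(\log y)$. The replacements therefore alter each derivative of our components by only $O(y^Ce^{-y})$.
\end{proof}

\begin{definition}\label{global}
Let $\Omega$ be a K\"ahler class on $M$. A K\"ahler metric $\varpi$ on $M\setminus X$ is \emph{$T$-gnarled of class $\Omega$} if, for some $T$-invariant choices as above with $\omega_M\in\Omega$,
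$$\varpi=\omega_M+dd^c(\Psi+\phi\circ\F^{-1}),$$
where $\phi$ is $T$-invariant and lies in $C^\infty_{-\delta_0}$ for some $\delta_0\in(0,1)$. It is \emph{gnarled} if this holds for some maximal torus $T$ of $\Aut_r(M,X)$.
\end{definition}

By Lemma \ref{asym}, such a metric is complete, with finite volume and bounded curvature.

\section{Proof of the Result on the Product Model}\label{S3}

We begin by recalling what we need about weighted metrics. For a positive affine function $v$ on $\mathsf P$, Lahdili's weighted scalar curvature is $\Scal_v(\sigma)=S_\sigma v+2\Delta v$. The Mabuchi energy with weights $(v,w)$ has differential $\dot\varphi\mapsto-\int_X(\Scal_v-w)\dot\varphi$. It is \emph{coercive relative to} $\mathbb T^{\mathbb C}$ if on $\mathbb T$-invariant metrics it is at least $C^{-1}\inf_{g\in\mathbb T^{\mathbb C}}\mathbf J(g^*\sigma)-C$, where $\mathbf J$ is Aubin's functional.

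For $w=Bv$, the equation $\Scal_v=w$ has a $\mathbb T$-invariant solution in $\kappa$ if and only if this energy is coercive. Necessity is \cite[Theorem 1]{AJL}. Sufficiency is \cite[Theorem 1.1]{DJL}, since $v$ is log-concave. The solution is unique up to the centralizer of $\mathbb T$ in $\Aut_r(X)$ \cite[Theorem 2]{Lah2}. Finally, a solution of such an equation with affine weights for a smaller torus is invariant under a maximal torus containing it \cite{Lah}.

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Suppose $(\sigma,\ell)$ solves \eqref{E} with $s=c$. This is the equation $\Scal_\ell(\sigma)=c\ell+2$ for the torus generated by $K$. Maximal tori are conjugate, so after applying an element of $\Aut_r(X)$ we may assume that $\sigma$ is $\mathbb T$-invariant and that $\ell$ is a positive affine function on $\mathsf P$. Now \eqref{pos} gives $c<c_*$, and pairing \eqref{E} with affine functions gives $\ell=v_c$. As $Bv_c=cv_c+2$, the results just quoted yield the criterion and the uniqueness for gnarled metrics. In particular $\int_X\ell$ depends only on $(\kappa,c)$.

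Now let $\omega=\sigma_0+dd^c\Phi$ be any tame metric with scalar curvature $c$. We work in the original coordinates, and put $\ell=-\partial_\tau\Phi$ and $h=\ell/y$. Then $h$ is a Hamiltonian of $\partial_\theta$, so
\begin{equation}\label{gradl}
\nabla h=-\partial_y,\qquad\nabla\ell=\ell\nabla\tau-\partial_\tau.
\end{equation}
By tameness, $d\tau$ and $\ell$ are bounded with all derivatives. Also $\ell-\partial_\tau\ell=|\partial_\tau|^2$ has a positive lower bound, and hence so does the bounded function $\ell$. Let $Q$ be the $J$-anti-invariant part of $\nabla^2\ell$.

We first check that $Q=0$ implies that $\omega$ is gnarled. In this case $\nabla\ell$ is holomorphic and independent of $\theta$, hence of $\zeta$. Its $\mathbb H$-component is constant. That constant is zero, since $d\tau(\nabla\ell)$ and $d^c\tau(\nabla\ell)$ stay bounded as $y\to0$. So $\nabla\ell=-V$ for a holomorphic field $V$ on $X$. By \eqref{gradl}, $\partial_\tau-V=\ell\nabla\tau$ is orthogonal to $\nabla\ell$. Thus $\ell(\tau,\cdot)=F_\tau^*\ell(0,\cdot)$, and $\omega$ is the gnarled metric of the pair it induces at $\tau=0$.

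To prove $Q=0$, note that $\theta\partial_\theta+y\partial_y$ is holomorphic and that the Lie derivative of $\omega$ along it is $-dd^c\ell$. Since $\omega$ is cscK, $L\ell=0$. Next,
$$\nabla^2(y\ell)=2y\nabla^2\ell-y^2\nabla^2h+2h\,dy\otimes dy,$$
and $\nabla^2h$ is $J$-invariant. Since $|dy|=|d\theta|$ and $\langle d\ell,d\theta\rangle=0$,
\begin{align*}
2Q(\nabla y,\nabla y)&=\nabla^2\ell(\nabla y,\nabla y)-\nabla^2\ell(\nabla\theta,\nabla\theta)\\
&=\nabla y\,\langle d\ell,dy\rangle=\nabla y\,(h|dy|^2-y).
\end{align*}
Using $\Delta y=0$ and $\langle dy,dh\rangle=-1$, we obtain
$$\langle\nabla^2(y\ell),Q\rangle=2y|Q|^2+\operatorname{div}(h^2|dy|^2\nabla y).$$
Integrate $y\ell\,L\ell=0$ by parts over $\{t_1<\tau<t_2\}\subset\N$. The level sets of $\tau$ have area $O(1/y)$, so
\begin{equation}\label{mono}
2\int_{t_1<\tau<t_2}y|Q|^2=I(t_1)-I(t_2)+O\Big(\sup_{\tau\in\{t_1,t_2\}}(|Q|+|\nabla Q|)\Big).
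\end{equation}
Here $I(t)=2\pi\int_X\ell^2|d\tau|^2$, computed on a fiber at height $\tau=t$.

The right side of \eqref{mono} is bounded, so $y|Q|^2$ is integrable on $\N$. Hence every limit of the pullbacks \eqref{tame} as $t\to\pm\infty$ has $Q=0$. Such a limit satisfies the same bounds, and it has the potential $-\int_0^\tau\ell$ relative to its restriction to a fiber at $\tau=0$. It is therefore gnarled, of class $\kappa$ and scalar curvature $c$. On a gnarled metric $|d\tau|^2=1/\ell$, so $I=2\pi\int_X\ell$, which depends only on $(\kappa,c)$. The right side of \eqref{mono} thus tends to $0$ as $t_1\to-\infty$ and $t_2\to\infty$, and $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
For openness, apply Lemma \ref{deform} with $T$ trivial, varying $\sigma$ by harmonic $(1,1)$-forms and $s=c$ by constants.

Now let $\sigma$ be extremal. Let $G$ be its connected group of Hamiltonian isometries, and $\cZ$ the space of $G$-invariant Killing potentials. For $m\in\cZ$ and $G$-invariant $\varphi\perp\cZ$, write $\sigma'=\sigma+dd^c\varphi$, let $m'$ be the transport of $m$, and consider
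$$(2\Delta_{\sigma'}+S_{\sigma'})(1-\eps m')=m'.$$
At $\eps=0$ this is solved by $(\varphi,m)=(0,S_\sigma)$, and the linearization $-L\dot\varphi-\dot m$ is invertible. So there is a smooth solution for each small $\eps>0$. Then $\ell=2\eps(1-\eps m')$ is a positive Killing potential with $(2\Delta_{\sigma'}+S_{\sigma'})\ell=2-\ell/\eps$. This is \eqref{E} with $s=-1/\eps$.
\end{proof}

When $\sigma$ is cscK the solution is $\ell=2/(S_\sigma-c)$, whose mean has nonzero derivative in $c$. In nearby classes we can therefore adjust $c$ to keep the mean of $\ell$ equal to $1$. This recovers the theorem of \cite{Add}.

\begin{proof}[Proof of Theorem \ref{T1}(3)]
Let $(\Sigma_i,g_i,\omega_i)$, $i=1,2$, be compact curves with constant scalar curvatures $k_i$ and areas in $2\pi\mathbb Z$. Any negative rational $k_i$ can be realized by choosing the genus. Take a circle bundle over $\Sigma_1\times\Sigma_2$ with a connection $\varsigma$ of curvature $3\omega_1-\omega_2$, and let $X$ be the associated $\mathbb P^1$-bundle. For $r>2$, the Calabi ansatz
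$$(3x+4)g_1+(r-x)g_2+\frac{dx^2}{\Theta(x)}+\Theta(x)\varsigma^2,\qquad-1\le x\le2,$$
gives K\"ahler metrics in a fixed class $\kappa_r$, with Killing potential $x$. Here $\Theta$ is smooth, positive on $(-1,2)$ and zero at the endpoints, with $\Theta'(-1)=2=-\Theta'(2)$. Put $p=(3x+4)(r-x)$ and $R=k_1(r-x)+k_2(3x+4)$. Then $pS=R-(p\Theta)''$ and $p\Delta x=-(p\Theta)'$; see \cite{ACGT}. So for affine $v(x)$,
\begin{equation}\label{ansatz}
p\,(2\Delta v+Sv)=vR-(pv\Theta)''.
\end{equation}

Consider
$$E=x^2(x+1)(2-x)\Big(r-\frac23+\frac{r-4}3x\Big).$$
The quotient $E/p$ satisfies the endpoint conditions. Define affine functions $R$ and $s$, and with them $k_1,k_2$, by the division $E''=R-ps$. Then $s'=-20(r-4)/9$. At $r=4$ we find $R=-\frac{10}3(60+26x)$, which is negative at both roots of $p$. So the $k_i$ are negative and rational for rational $r$ near $4$. By construction $E$ is the extremal polynomial of $\kappa_r$. By \cite[Theorem 2]{ACGT}, the class contains an extremal metric only if this polynomial is positive on the open interval. As $E(0)=0$, there is none.

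Next put
$$H=(x+1)^2(2-x)^2\Big(n_0+n_1x+\frac{r-4}3x^2\Big),$$
and require $H''=-2E'$ at both roots of $p$. At $r=4$ these conditions read
$$69n_0+416n_1=640,\qquad1269n_0-2352n_1=-2560,$$
and their unique solution has $n_0=27520/43137>0$. Fix a rational $r>4$ so close to $4$ that still $n_0>0$. Since $xE+H$ has degree at most $5$, we get $(xE+H)''=xR-ps_1$ with $s_1$ affine.

For small $\eps>0$ set $v=1+\eps x$ and $\Theta=(vE+\eps H)/(pv)$. This satisfies the endpoint conditions. It is positive on $(-1,2)$, because $H(0)>0$ and $H$ vanishes doubly at the endpoints. By \eqref{ansatz},
$$2\Delta v+Sv=s+\eps s_1=cv+\beta,\qquad c=s'/\eps+s_1',\quad\beta=s(0)+\eps s_1(0)-c.$$
Since $s'<0$, we have $c\to-\infty$ and $\beta\to+\infty$ as $\eps\to0$. Then $\ell=2v/\beta$ is positive and solves \eqref{E} with the constant $c$.
\end{proof}

\section{Proof of Openness}\label{S4}

We first identify the Killing potentials of a gnarled metric.

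\begin{lemma}\label{killing}
Let $\varpi$ be $T$-gnarled and let $h$ be a $T$-invariant Killing potential. Then $T$ and the flow of $J\nabla h$ lie in a torus of $\Aut_r(M,X)$ which preserves $\varpi$.
\end{lemma}

\begin{proof}
A Killing field is a Jacobi field along geodesics. As the curvature is bounded, it grows at most exponentially in the distance, hence at most like a power of $y$. By the proof of Lemma \ref{asym}, the same is true of its cylindrical norm. If the field is holomorphic, its coefficients in the frame $z\partial_z,\partial_{w_j}$ are then $O(|\log|z||^C)$. So it extends holomorphically to $M$, tangent to $X$.

A complete manifold of finite volume has compact isometry group. The closure of the group generated by $T$ and $U=J\nabla h$ is thus a torus $T'$ of holomorphic isometries, and by the above it acts on $(M,X)$. By averaging, write $\varpi=\omega'+dd^cu$ with $\omega'$ K\"ahler on $M$ and both terms $T'$-invariant. The closed form $\iota_U\omega'$ equals $-d(h-d^cu(U))$ on $M\setminus X$. It is exact on $M$, since $H_1(M\setminus X)\to H_1(M)$ is onto. So $U$ has a zero, and $T'$ lies in the closed subgroup $\Aut_r(M,X)$.
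\end{proof}

Near $X$, let $\Pi$ denote averaging over the circles of $N_X$. It commutes with the cusp frame. The circles have length $O(e^{-\tau})$, so on each of them
\begin{equation}\label{circle}
\|u-\Pi u\|\le Ce^{-\tau}\|du\|,
\end{equation}
both in the supremum norm and in $L^2$.

\begin{prop}\label{PT}
An extremal PT metric $\varpi$ of class $\Omega$ is gnarled, with $V=0$.
\end{prop}

\begin{proof}
By definition $\varpi=\omega_M+dd^cu$, with $du$ bounded with all derivatives. By \cite[Theorem 3]{Auv}, there are a K\"ahler form $\sigma\in\Omega|_X$, a locally constant $\ell>0$ and $\delta_0\in(0,1)$ such that $\varpi=\nu^*\sigma-\ell\,dd^c\tau$ near $X$, modulo $C^\infty_{-\delta_0}$. Let $T$ be maximal among the tori of $\Aut_r(M,X)$ preserving $\varpi$. It preserves the limit $\sigma$. We may take $\omega_M$ and $u$ invariant, with $\omega_M|_X=\sigma$, and we take $\hat V=0$.

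The function $\phi=u-\Psi$ has $d\phi$ bounded with all derivatives, and $dd^c\phi\in C^\infty_{-\delta_0}$. By \eqref{circle}, $\phi-\Pi\phi\in C^\infty_{-1}$. The tangential and normal components of $dd^c\phi$ show that $d_Xd^c_X\Pi\phi$ and $(\partial_\tau^2-\partial_\tau)\Pi\phi$ lie in $C^\infty_{-\delta_0}$. The first fact shows that $\Pi\phi$ equals its mean $\beta(\tau)$ over each component of $X$, modulo $C^\infty_{-\delta_0}$. The second, together with the boundedness of $\beta'$, shows that $\beta$ is constant modulo $C^\infty_{-\delta_0}$. After cutting off these constants and absorbing them into $\omega_M$, we see that $\varpi$ is $T$-gnarled.

To see that $T$ is a maximal torus we use Calabi's argument \cite{Cal2}. By Lemma \ref{killing}, every invariant Killing potential, including $\Scal(\varpi)$, is a Hamiltonian of an element of $\mathfrak t$. Let $U$ lie in the Lie algebra of a torus of $\Aut_r(M,X)$ containing $T$. Since $U$ has zeros, $\iota_{U^{1,0}}\omega_M=\bar\partial h_M$ for an invariant $h_M\in C^\infty(M,\mathbb C)$. Then $h=h_M+2iU^{1,0}u$ satisfies $\iota_{U^{1,0}}\varpi=\bar\partial h$, so $\cD h=0$. It is invariant and bounded with all derivatives.

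As $L$ is real on invariant functions, it annihilates the real and imaginary parts of $h$. Integration by parts shows that they are Killing potentials. So $U=U_1+JU_2$ with $U_i\in\mathfrak t$. The field $JU_2$ is a gradient on $M$ and generates a relatively compact group, so it vanishes. Thus $U\in\mathfrak t$.
\end{proof}

From now on $\varpi$ is an extremal gnarled metric, with data $T$, $\omega_M$, $(\sigma,\ell)$, $\hat V$, $\phi_0$, $\delta_0$ and moment map $\mu$. All function spaces consist of real $T$-invariant functions. We pull the K\"ahler structure back by $\F$ when forming $\cD$, $L$ and $\mu$. By Lemma \ref{asym}, the coefficients of $\cD$ and $L$ in the cusp frame agree with those of the model modulo $C^\infty_{-\delta_0}$.

Let $\cA$ be the space of affine functions on $\mathfrak t^*$, regarded through $\mu$ as functions on $M\setminus X$. They are bounded with all derivatives, and by Lemma \ref{killing} they are the only invariant Killing potentials. In particular $\Scal(\varpi)=s_0(\mu)$ for some $s_0\in\cA$. Letting $\tau\to\infty$, we find that $(\sigma,\ell)$ solves \eqref{E} with $s=s_0(\mu_M|_X)$. Let $\cP$ be the space of Killing potentials of $\sigma$ invariant under $T$ and $K$. These are the Hamiltonians of the group $G$ of Lemma \ref{deform}.

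We use the following standard facts about translation-invariant elliptic operators on cylinders \cite{LM,MP}. The real parts of those $\lambda$ for which $L_\lambda$ is not injective form a discrete set of \emph{critical weights}. Suppose $\gamma'<\gamma$ are not critical, and that $v\in C^{4,\alpha}_\gamma$ and $L_\infty v\in C^{0,\alpha}_{\gamma'}$ on a half-cylinder. Then, modulo $C^{4,\alpha}_{\gamma'}$, $v$ is a finite sum of solutions $e^{\lambda\tau}\sum\tau^jf_j$ with $\gamma'<\re\lambda<\gamma$. By averaging, these may be taken $T$-invariant. Fix $\delta\in(0,\delta_0)$ so that $[-\delta,0)$ contains no critical weight.

\begin{prop}\label{solve}
If $h\in C^{0,\alpha}_{-\delta}$ is $L^2$-orthogonal to $\cA$, then $h=L(\chi f+\phi)$ for some $f\in\cP$ and $\phi\in C^{4,\alpha}_{-\delta}$.
\end{prop}

\begin{proof}
We first solve the equation in $L^2$, whose norm we denote by $\|\cdot\|$. Let $v(\tau,q)$ be real and compactly supported. Decompose it by the Fourier transform along $\re\lambda=\frac12$ and into eigenspaces of $iK$. Since $v$ is real, the eigenvalues $k\ge0$ carry at least half of $\int v^2e^{-\tau}d\tau\,d\mathrm{vol}_\sigma$. For these, $|(\lambda+k)(\lambda+k+1)|\ge\frac34$. The first term of \eqref{Dnorm} therefore gives $\|v\|\le C\|\cD_\infty v\|$, where $\cD_\infty$ is the operator of the model.

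For $u$ compactly supported in $\{\tau>\tau_1\}$, apply this to $\Pi u$. Comparing $\cD$ with $\cD_\infty$ and using \eqref{circle}, we get
$$\|u\|\le C\|\cD u\|+Ce^{-\delta_0\tau_1}\|u\|_{H^2}.$$
Bounded curvature and Bochner's formula give $\|u\|_{H^2}\le C(\|\cD u\|+\|u\|)$. For large $\tau_1$, therefore, $\|u\|_{H^2}\le C\|\cD u\|$. Using a cutoff, we conclude that
$$\|u\|_{H^2}\le C\big(\|\cD u\|+\|u\|_{H^1(\{\tau\le\tau_1+1\})}\big)$$
for all $u\in H^2$, the completion of the compactly supported functions. By Rellich's theorem, $\|\cD u\|$ is an equivalent norm on the orthogonal complement of $\ker\cD=\cA$. The Riesz theorem now gives $u\in H^2$ with $Lu=h$.

A unit ball in a local cover at height $\tau$ covers its image $O(e^\tau)$ times. Interior estimates thus give $u\in C^{4,\alpha}_{1/2}$. Suppose that $u\in C^{4,\alpha}_\gamma$ with $0<\gamma<1$, and let
$$\max(\gamma-\delta_0,-\delta)\le\gamma'<\gamma,$$
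with neither weight critical. Then $L_\infty\Pi u\in C^{0,\alpha}_{\gamma'}$, and $u-\Pi u=O(e^{\gamma'\tau})$ by \eqref{circle}. If $\gamma'>0$, Proposition \ref{roots} shows that $\Pi u\in C^{4,\alpha}_{\gamma'}$. Hence $u=O(e^{\gamma'\tau})$, and Schauder estimates give $u\in C^{4,\alpha}_{\gamma'}$.

After finitely many steps $\gamma\le\delta_0-\delta$, and we may take $\gamma'=-\delta$. This time Proposition \ref{roots} yields $f\in\cP$ with $u-\chi f=O(e^{-\delta\tau})$. Since $L_\infty f=0$, we have $L(\chi f)\in C^\infty_{-\delta_0}$. Schauder estimates then give $u-\chi f\in C^{4,\alpha}_{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{PT} gives the statement on PT metrics. If $T$ is trivial then $\cA=\R$, which gives the last statement. It remains to perturb $\varpi$.

Choose a space $\mathcal H$ of $T$-invariant closed $(1,1)$-forms mapping isomorphically to $H^{1,1}(M,\R)$. By the $dd^c$-lemma on $X$, we can arrange that their restrictions to $X$ are $G$-invariant. Choose moment maps $\mu_\eta$ for $\omega_M+\eta$ which are affine in $\eta\in\mathcal H$, with $\mu_0=\mu_M$. Our parameters are
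$$p=(\eta,s,f)\in\mathcal H\times\cA\times\cP,\qquad\text{near }p_0=(0,s_0,0).$$

\emph{Step 1: the data on $X$.} Apply Lemma \ref{deform} to the family $(\sigma+\eta|_X,s(\mu_\eta|_X))$, with $a=(\eta,s-s_0)$. This gives pairs $(\sigma+\eta|_X+dd^c\varphi_a,\ell_a)$. Let $g_r$ be the flow of $\nabla^\sigma f$. Let $f_a$ be the Hamiltonian of $J\nabla^\sigma f\in\mathfrak g$ for the new K\"ahler form, with the same $\sigma$-means as $f$. Put
$$\varphi_p=\varphi_a+\int_0^1g_r^*f_a\,dr,\qquad\sigma_p=\sigma+\eta|_X+dd^c\varphi_p,\qquad\ell_p=g_1^*\ell_a.$$
Then $(\sigma_p,\ell_p)$ is the pullback of the previous pair by $g_1$, which commutes with $T$ and with the center of $G$. So it solves \eqref{E} for the transport of $s(\mu_\eta|_X)$, and its field $V_p$ does not depend on $f$.

Choose invariant lifts $\hat V_p$ which are affine in $V_p$, with $\hat V_{p_0}=\hat V$. They commute with each other. Indeed, the bracket of two of them covers zero, so it is a locally constant multiple of the Euler field. It vanishes over the fixed points of the central torus of $G$, and each component of $X$ contains such a point.

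\emph{Step 2: the operator.} Let $\F_p$ and $\Psi_p$ be built from these data. For $\phi\in C^{4,\alpha}_{-\delta}$ near $\phi_0$, set
$$u_{p,\phi}=\chi\nu^*\varphi_p+\Psi_p+\phi\circ\F_p^{-1},\qquad\varpi_{p,\phi}=\omega_M+\eta+dd^cu_{p,\phi}.$$
As in \cite{Add}, we undo the gnarl before comparing metrics, and define
$$\cS(p,\phi)=\F_p^*\Big(\Scal(\varpi_{p,\phi})-s\big(\mu_\eta+d^cu_{p,\phi}|_{\mathfrak t}\big)\Big).$$

The spaces $\mathcal B^k=\chi C^{k,\alpha}(X)\oplus C^{k,\alpha}_{-\delta}$ are Banach algebras. In them and their tensor analogues, uniformly invertible elements are invertible, and differentiation along the cusp frame maps $\mathcal B^{k+1}$ to $\mathcal B^k$. By Lemma \ref{asym}, $\F_p^*J$ is a smooth function of $p$ with values in every $\mathcal B^k$. Likewise $\F_p^*\varpi_{p,\phi}$ and its moment map are smooth functions of $(p,\phi)$ with values in $\mathcal B^2$. So near $(p_0,\phi_0)$ the form $\varpi_{p,\phi}$ is positive and $\cS$ is a smooth map to $\mathcal B^0$.

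The limit of $\cS(p,\phi)$ as $\tau\to\infty$ is the corresponding expression for $\omega_{\sigma_p,\ell_p}$, which vanishes by Step 1. Hence $\cS$ is a smooth map to $C^{0,\alpha}_{-\delta}$, and $\cS(p_0,\phi_0)=0$.

\emph{Step 3: the derivative.} Keep $\eta=0$ and vary $(s,f,\phi)$. The function being pulled back vanishes identically at $(p_0,\phi_0)$, so the variation of the outer $\F_p^*$ contributes nothing. By \eqref{lin},
\begin{equation}\label{DS}
D\cS(\dot s,\dot f,\dot\phi)=-L(\F^*\dot u)-\dot s(\mu).
\end{equation}

To estimate $\dot u$, note that $\ell_p-d^c\varphi_p(K_p)$ is a $\sigma$-Hamiltonian of $K_p$. So $m=\dot\ell+V\dot\varphi$ satisfies $\dot V=-\nabla m$, and thus $\dot V\ell=Vm$. Since $V$ and $\dot V$ commute,
$$\partial_t\dot\psi_t=-F_t^*(\dot\ell+t\dot V\ell)=\partial_t\big(F_t^*(\dot\varphi-tm)\big).$$
Hence $\dot\varphi+\dot\psi_t=F_t^*(\dot\varphi-tm)$. Since the lifts commute, the variation $Y$ of $\F_p^{-1}$ satisfies $Y=\tau\dot{\hat V}+(Y\tau)\hat V$ near $X$. That is, $Y=\tau A^{-1}\dot{\hat V}$, with $A$ as in Lemma \ref{asym}. Altogether, near $X$,
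\begin{equation}\label{udot}
\F^*\dot u=\dot\varphi-\tau m-\ell\,Y\tau+Y\phi_0+\dot\phi.
\end{equation}

This function and its first four derivatives are $O(\tau)$, while the level sets of $\tau$ have area $O(e^{-\tau})$. Integration by parts shows that $L(\F^*\dot u)$ is orthogonal to $\cA$. So the projection of \eqref{DS} to $\cA$ is $-\dot s$.

If $\dot s=0$, then $m=0$, $Y=0$ and $\dot\varphi=\dot f$. In that case $\F^*\dot u$ equals $\chi\dot f+\dot\phi$ plus a compactly supported function depending only on $\dot f$. By Proposition \ref{solve}, these variations map onto the orthogonal complement of $\cA$ in $C^{0,\alpha}_{-\delta}$. Hence $D\cS$ is surjective. Its kernel is finite-dimensional, since on the kernel $\dot s=0$ and, after integrating by parts, $\F^*\dot u\in\cA$.

\emph{Step 4: conclusion.} By the implicit function theorem, for each small $\eta$ there are $s,f,\phi$ with $\cS(p,\phi)=0$. Elliptic regularity on the local covers shows that $\phi$ is smooth, with all derivatives bounded. The identity
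$$\cS(p,\phi)-\cS(p,\phi_0)=-\cS(p,\phi_0)$$
is then a linear, uniformly elliptic equation for $\phi-\phi_0$. Its coefficients are bounded with all derivatives, and its right side lies in $C^\infty_{-\delta}$. So $\phi\in C^\infty_{-\delta}$. Thus $\varpi_{p,\phi}$ is gnarled of class $\Omega+[\eta]$, with smooth part $\omega_M+\eta+dd^c(\chi\nu^*\varphi_p)$. Its scalar curvature is a Hamiltonian of an element of $\mathfrak t$, so it is extremal.
\end{proof}

The product models of Theorem \ref{T1} also occur as ends of compact pairs. In the threefold example $K$ is $2\eps/\beta$ times the generator of the circle action, and we can choose $\eps$ so that $2\eps/\beta=1/j$ for a positive integer $j$. The hyperbolic metric on $\mathbb P^1$ with $j+2$ punctures has area $2\pi j$, so it is $j$ times the curvature of a singular metric on $\mathcal O(1)$. Let $M\to\mathbb P^1$ be the associated bundle with the threefold as fiber; the circle is a maximal torus preserving the $j+2$ special fibers. With $\vartheta$ equal to $j$ times the connection form, $\sigma+d(\ell\vartheta)$ is a gnarled cscK metric off these fibers. The same formula for a smooth positively curved metric on $\mathcal O(1)$ shows that its class is K\"ahler. By Auvray's theorem this class contains no extremal PT metric, so the open set of Theorem \ref{T2} can be strictly larger than its PT counterpart.

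Two questions remain beyond our results. One is a coercivity criterion on $M\setminus X$ in the manner of Theorem \ref{T1}(1), which would need a priori estimates. The other is the case of a normal crossing divisor. There the cross-section of the cusp is itself noncompact, and the cylindrical theory used in Proposition \ref{solve} no longer applies.

\end{document}
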